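\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\sys}{\mathfrak{s}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

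\title{Vanishing Theorems on $T$-Varieties\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their work on $T$-codes \cite{IS08}, Ilten and S\"u\ss{} left open whether Kodaira vanishing holds in positive characteristic on varieties with a torus action of complexity one. We show that it does, in every dimension and characteristic. In fact Kawamata--Viehweg vanishing holds for all klt pairs on such varieties, with boundaries that need not be invariant. We then settle the case of complexity two. Here klt singularities are always Cohen--Macaulay and rational, and varieties of Fano type always satisfy Kawamata--Viehweg vanishing, precisely when the characteristic is not $2$, $3$ or $5$. This condition does not depend on the dimension, once the dimension is at least three. As applications we count the sections of adjoint divisors using divisorial polytopes, and show that Cox rings of log del Pezzo surfaces with free class group are Cohen--Macaulay in characteristic greater than five.
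\end{abstract}

\section{Introduction}\label{sec:intro}
Two basic tools of birational geometry in characteristic zero are the Kawamata--Viehweg vanishing theorem and Elkik's theorem that klt singularities are rational \cite{Elk81}. Both fail in characteristic $p$. Vanishing already fails on smooth surfaces \cite{Ray78}, even rational ones \cite{CT18}. For every $p$ it fails on some smooth Fano variety, and some klt singularity is not Cohen--Macaulay, see \cite{Tot19}. One therefore expects positive results only when $p$ is large compared with the dimension, or when the variety has additional structure.

One such structure is an effective action of a torus $T$. A normal variety $X$ with such an action is called a $T$-variety, and $c=\dim X-\dim T$ is its \emph{complexity}. These varieties can be described by polyhedral data on a variety of dimension $c$ \cite{AH06,AHS08}. Ilten and S\"u\ss{} used the case $c=1$ to construct evaluation codes over finite fields. Their intersection formula, and with it their distance estimate in higher dimensions, is stated under the hypothesis that Kodaira vanishing holds on $X$, and they leave the validity of this hypothesis open \cite[section 3.4]{IS08}. Our aim is to prove it, and to determine what remains true when $c=2$.

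We call the characteristic $p\geq 0$ \emph{good} if $p\notin\{2,3,5\}$. Recall that $X$ is \emph{of Fano type} over $Z$ if there is a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample over $Z$. Our main results hold over any algebraically closed field. None of the divisors in them is assumed to be invariant.

\begin{thm}\label{thm:kv}
Let $X$ be a $T$-variety of complexity $c$ and $\alpha:X\to Z$ a projective morphism to a variety. Suppose that either
\begin{enumerate}
\item $c\leq 1$; or
\item $c=2$, the characteristic is good, and $X$ is of Fano type over $Z$.
\end{enumerate}
Let $(X,\Delta)$ be a klt pair and $D$ a $\QQ$-Cartier Weil divisor such that $D-(K_X+\Delta)$ is nef and big over $Z$. Then $R^i\alpha_*\CO_X(D)=0$ for all $i>0$.
\end{thm}

\begin{thm}\label{thm:rational}
Let $(X,\Delta)$ be a klt pair, where $X$ is a $T$-variety of complexity $c$. Suppose that $c\leq 1$, or that $c=2$ and the characteristic is good. Then $X$ has rational singularities, and $\CO_X(D)$ is Cohen--Macaulay for every $\QQ$-Cartier Weil divisor $D$.
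\end{thm}

The hypotheses in complexity two cannot be removed. For $p=2,3,5$ both theorems fail in every dimension at least three, and without the Fano type assumption theorem \ref{thm:kv} fails for every $p>0$.

The closest earlier results are the following. For $c=0$, theorem \ref{thm:kv} is due to Musta\c{t}\u{a} and Fujino for invariant boundaries \cite{Mus02,Fuj07}, and to Tanaka in general \cite{Tan22}. For $c=2$ and trivial $T$ it is the theorem of Arvidsson, Bernasconi and Lacini on surfaces of del Pezzo type \cite{ABL22}, which sharpens \cite{CTW17} and which we use as an input. Together with \cite{HW19}, their theorem shows that klt threefolds have rational singularities for $p>5$. The two usual methods in positive characteristic do not give our statements. The lifting method of \cite{DI87} needs $p\geq\dim X$ to give vanishing in all degrees, and klt del Pezzo surfaces which are not Frobenius split exist for every $p$ \cite{CTW18}.

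Briefly, the proof has three steps:
\begin{itemize}
\item we replace the boundary by the homogeneous components of its equation, which gives a semi-ample divisor $L$ on a toroidal resolution $\tX$ of $X$;
\item we identify each weight space of the cohomology of $K_{\tX}+\up{L}$ with the cohomology of an adjoint divisor on a smooth variety of dimension $c$;
\item for $c=2$, we use the klt condition on $X$ to move this divisor to a surface of del Pezzo type.
\end{itemize}
Computing cohomology weight by weight on the quotient, and comparing discrepancies with those of the quotient, are established ideas; see \cite{LS13,AIP12,BGLM24} in characteristic zero and \cite{AIS17} for Frobenius splittings. The main difficulty here is the third step, since the surfaces produced by the second step are arbitrary blow-ups, on which vanishing need not hold.

Section \ref{sec:models} sets up toroidal models and invariant valuations. In section \ref{sec:cohomology} we calculate the cohomology of adjoint divisors and prove the lemma on surfaces needed for the third step. The two theorems are proved in section \ref{sec:vanishing}, along with Nadel and Grauert--Riemenschneider vanishing in complexity one. Section \ref{sec:examples} contains examples: divisorial polytopes, Cox rings, and the counterexamples mentioned above. We do not obtain codes with new parameters, and the case $c\geq3$ remains open.

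\section{Toroidal Models of $T$-Varieties}\label{sec:models}
We work over an algebraically closed field $k$. Boundaries have rational coefficients, and Weil divisors have integer coefficients. A pair is klt if every divisor over it has positive log discrepancy, so no resolution is presupposed. We say \emph{sub-klt} if the boundary is allowed to have negative coefficients.

Let $M$ be the character lattice of $T$, with basis $e_1,\ldots,e_m$ and dual lattice $N$. Dividing by a finite subgroup scheme, we assume that the action on $X$ is scheme-theoretically faithful. The field $\KK=k(X)^T$ has transcendence degree $c$. There is a dense invariant open subset of $X$ of the form $Y_0\times T$, so $k(X)$ is the fraction field of
$$\KK[M]=\bigoplus_{u\in M}\KK\cdot\chi^u.$$
A function $s=f\chi^u$ with $f\in\KK^*$ is \emph{semi-invariant} of weight $\wt(s)=u$. Since $\KK[M]$ is factorial, every Weil divisor on $X$ is linearly equivalent to an invariant one.

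Fix a nonzero rational top form $\theta$ of $\KK/k$ and put
$$\eta=\theta\wedge d\log\chi^{e_1}\wedge\cdots\wedge d\log\chi^{e_m}.$$
The canonical divisor of a normal model of $\KK$ will always be $\divisor(\theta)$, and that of a normal model of $k(X)$ will be $\divisor(\eta)$. In particular $K_X$ is invariant.

Unless stated otherwise, we assume that $c\leq2$ and that $X$ is projective over an affine variety $Z=\spec R$, where $R=H^0(X,\CO_X)$. We choose semi-invariant generators $z_1,\ldots,z_d$ of $R$ and write $R_0$ for the subring of weight zero.

\subsection{Construction}\label{sec:construction}
Let $Y$ be a smooth variety with function field $\KK$, and let $E=E_1+\cdots+E_r$ be a simple normal crossing (snc) divisor on it. We call $s=f\chi^u$ a \emph{monomial} if $\divisor_Y(f)$ is supported on $E$. Its \emph{exponent} is
$$e(s)=(u,\ord_{E_1}f,\ldots,\ord_{E_r}f)\in M\oplus\ZZ^r.$$

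Let $\Sigma$ be a smooth fan contained in $N_\QQ\times\QQ^r_{\geq0}$. For $J\subset\{1,\ldots,r\}$, let $\Sigma_J$ be the subfan of cones lying in $N_\QQ\times\QQ^J$, and let $X_{\Sigma_J}\to\mathbb{A}^J$ be the associated toric morphism. Cover $Y$ by affine open sets $V$ on which the components $E_j$, $j\in J$, meeting $V$ have equations $t_j$ defining a smooth morphism $V\to\mathbb{A}^J$. The variety
$$V\times_{\mathbb{A}^J}X_{\Sigma_J}$$
is smooth over $X_{\Sigma_J}$. It is covered by the spectra of the rings
$$\CO(V)[\,t^a\chi^u\mid (u,a)\in\sigma^\vee\,]\subset\KK[M],\qquad\sigma\in\Sigma_J.$$
These rings do not depend on the choice of the $t_j$ and are compatible with shrinking $V$. Hence the pieces glue to a smooth $T$-variety $Y_\Sigma$ with a morphism $\pi:Y_\Sigma\to Y$. This is the variety of a divisorial fan in the sense of \cite{AHS08}; see also \cite{MN26} for resolutions of $T$-varieties in positive characteristic.

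The toric boundaries pull back to an snc divisor $\partial=\sum_\rho\partial_\rho$, indexed by the rays of $\Sigma$. A single $\partial_\rho$ may be empty or disconnected. If $n_\rho$ is the primitive generator of $\rho$, then a monomial $s$ has divisor $\sum\langle e(s),n_\rho\rangle\partial_\rho$. The invariant top form of a smooth toric variety generates its logarithmic canonical sheaf in every characteristic, so
\begin{equation}\label{eq:canonical}
K_{Y_\Sigma}+\partial=\pi^*(K_Y+E).
\end{equation}

\subsection{Invariant Valuations}
Let $w$ be either the trivial valuation $0$ of $\KK$, or $\ord_C$ for a prime divisor $C$ on a normal model of $\KK$. Put $\kappa(0)=0$ and $\kappa(\ord_C)=\ord_C(\theta)+1$. For $\nu\in N_\QQ$ with $(w,\nu)\neq(0,0)$ we have the valuation
$$v_{w,\nu}\Big(\sum f_u\chi^u\Big)=\min_{f_u\neq 0}\big(w(f_u)+\langle u,\nu\rangle\big)$$
of $k(X)$, and we set $\kappa(v_{w,\nu})=\kappa(w)$. Let $\Val(X)$ be the set of those $v=v_{w,\nu}$ which have a centre on $X$, that is, which satisfy $v(z_j)\geq0$ for all $j$. For a $\QQ$-Cartier divisor $A$ we write $v(A)$ for the value of $v$ on a local equation of $A$ at the centre.

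\begin{lem}\label{lem:valuations}
Every $v_{w,\nu}$ is a positive multiple $\lambda\ord_F$ of a divisorial valuation, and $\lambda(\ord_F\eta+1)=\kappa(w)$. Conversely, if $F$ is an invariant prime divisor on a normal equivariant model of $X$, then $\ord_F=\mu\, v_{w,\nu}$ for some $w,\nu$ and some integer $\mu\geq1$.
\end{lem}
\begin{proof}
For $w=\ord_C$, take a smooth model $Y$ on which $E=C$ is smooth, and let $\Sigma$ be the ray through $(\nu,1)$. For $w=0$, take $E=0$ and the ray through $\nu$. The boundary of $Y_\Sigma$ is the required $F$, and the formula follows from \eqref{eq:canonical}.

Now let $F$ be invariant. The homogeneous components of $s\in\KK[M]$ are $k$-linear combinations of translates of $s$. Hence $\ord_F(s)$ is the minimum of the orders of these components. The residue field of $\ord_F$ has transcendence degree $m+c-1$, so that of its restriction to $\KK$ has transcendence degree at least $c-1$. This restriction is therefore trivial or an integer multiple of some $\ord_C$, by \cite[Lemma 2.45]{KM98}.
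\end{proof}

For a pair $(X,\Delta)$ and $v\in\Val(X)$, the number
$$a_\Delta(v):=\kappa(v)-v(K_X+\Delta)$$
is thus $\lambda$ times the log discrepancy of $F$. We call $(X,\Delta)$ \emph{$T$-klt} if $a_\Delta>0$ on $\Val(X)$. Every klt pair is $T$-klt.

\subsection{Systems and their Polyhedra}
\begin{defn}
A \emph{system} $\sys=(\ell;s_1,\ldots,s_b)$ consists of an integer $\ell\geq1$ and semi-invariant functions $s_i$. For a valuation $v$ we put $v(\sys)=\frac1\ell\min_i v(s_i)$. The system is \emph{birational} if $R$ and the quotients $s_i/s_j$ generate the field $k(X)$.
\end{defn}

Suppose that $Y$ is projective and that all $s_i$ and $z_j$ are monomials. We then associate to $\sys$ the polyhedron
$$P=\conv\{e(s_i)/\ell\}+\cone\{e(z_j)\}+\big(0\times\QQ^r_{\geq0}\big)\subset M_\QQ\times\QQ^r.$$
Its support function $\psi(n)=\min\langle P,n\rangle$ is finite exactly on the convex cone
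$$\tau=\{n\in N_\QQ\times\QQ_{\geq0}^r\mid\langle e(z_j),n\rangle\geq0\text{ for all }j\}.$$
A smooth fan $\Sigma$ is \emph{adapted} to $\sys$ if its support is $\tau$ and $\psi$ is linear on each of its cones. In this case we set
$$L=-\sum_\rho\psi(n_\rho)\,\partial_\rho.$$
On every chart of $Y_\Sigma$ one of the $s_i$ generates $\CO(\ell L)$. Thus $L$ is semi-ample, and $v(L)=-v(\sys)$ for every valuation $v$ with a centre on $Y_\Sigma$.

\begin{lem}\label{lem:proper}
If $\Sigma$ has support $\tau$, then $Y_\Sigma$ is proper over $Z$.
\end{lem}
\begin{proof}
The $z_j$ are regular on $Y_\Sigma$. Let $v$ be any valuation of $k(X)/k$ which is non-negative on them. It has a centre in some chart $V\subset Y$, where each $z_j$ is a unit times some $t^a\chi^u$. These exponents and those of the local equations of $E$ generate the dual cone of $|\Sigma_J|$. Since $X_{\Sigma_J}$ is proper over the spectrum of the semigroup algebra of that cone, $v$ has a centre on $X_{\Sigma_J}$, and hence on the fibre product. Now apply the valuative criterion.
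\end{proof}

By a \emph{toroidal model} of $X$ adapted to $\sys$ we mean a variety $\tX=Y_\Sigma$ as above for which the birational map $\varphi:\tX\to X$ is a morphism. By lemma \ref{lem:proper}, $\varphi$ is then a resolution of singularities.

\begin{prop}\label{prop:model}
For any finite set of systems there is a toroidal model adapted to all of them, with $K_{\tX}$ supported on $\partial$. It can be chosen so that $X$ is covered by invariant affine open sets $U$ for which $\varphi^{-1}(U)$ is a toroidal model of $U$, adapted to the same systems.
\end{prop}
\begin{proof}
Add a system $(1;h_0,\ldots,h_l)$ which embeds $X$ in $Z\times\PP^l$. Since $c\leq2$, there is a projective snc pair $(Y,E)$ such that all functions involved are monomials and $E$ contains the support of $K_Y$. Let $\Sigma$ be a smooth common refinement of the normal fans of all the polyhedra. The $z_j$ and $h_i$ then define a morphism $Y_\Sigma\to X$, and $K_{Y_\Sigma}$ is supported on $\partial$ by \eqref{eq:canonical}.

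The coordinate ring of $U=\{h_i\neq0\}$ is generated by the $z_j$ and the $h_{i'}/h_i$. The corresponding cone is the part of $\tau$ on which $e(h_i)$ is minimal among the $e(h_{i'})$. It is the support of a subfan of $\Sigma$. The open subset of $Y_\Sigma$ given by this subfan is proper over $U$, so it equals $\varphi^{-1}(U)$.
\end{proof}

\section{Cohomology of Adjoint Divisors}\label{sec:cohomology}
Throughout this section $\sys$ is a birational system and $\tX=Y_\Sigma$ is adapted to it. Let $Q\subset M_\QQ$ be the projection of $P$. Since $\sys$ is birational, $Q$ has full dimension, and therefore so does $P$.

\subsection{The Toric Case}
The following is a form of toric vanishing; compare \cite{Mus02} and the description of monomial multiplier ideals in \cite{How01}.

\begin{lem}\label{lem:toric}
Let $P'$ be a rational polyhedron of full dimension with support function $\psi$. Let $\Sigma'$ be a smooth fan subdividing the domain of $\psi$, with $\psi$ linear on each cone. Then the divisor $\sum_\rho(\up{-\psi(n_\rho)}-1)D_\rho$ on $X_{\Sigma'}$ has no higher cohomology. Its global sections are spanned by the characters in $\inn P'$.
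\end{lem}
\begin{proof}
Fix a character $x$ and consider the convex function $\phi=\langle x,\cdot\rangle-\psi$. The character has a pole along $D_\rho$, as a section of our divisor, exactly when $\phi(n_\rho)\leq0$. By \cite[Thm. 9.1.3]{CLS11}, whose proof works over any field, the part of $H^i$ of degree $x$ is the reduced cohomology $\widetilde H^{i-1}$ of the simplicial complex which $\Sigma'$ induces on these rays.

Let $C$ be the real convex cone $\{\phi\leq0\}$. Shrinking to zero the coordinates along all other rays retracts $C\setminus\{0\}$ onto the punctured cone over this complex. If $n$ and $-n$ both lie in $C$, then $n$ is constant on $P'$, so $n=0$. Thus $C\setminus\{0\}$ is convex. It is empty if $x\in\inn P'$ and contractible otherwise.
\end{proof}

\subsection{Slices}\label{sec:slices}
Let $u\in M\cap\inn Q$, and consider the polyhedron
$$W_u=\Big\{(\beta,\gamma)\in\QQ_{\geq0}^b\times\QQ_{\geq0}^d\ \Big|\ \sum\beta_i=\frac1\ell,\ \ \sum\beta_i\wt(s_i)+\sum\gamma_j\wt(z_j)=u\Big\}.$$
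Let $\ell'$ be a common denominator of its vertices. The functions
$$s^{\ell'\beta}z^{\ell'\gamma}\chi^{-\ell'u},\qquad(\beta,\gamma)\text{ a vertex of }W_u,$$
lie in $\KK$, and together with $\ell'$ they form a system $\sys_u$ for the trivial torus. The ring $R_0$ is generated by generators of the semigroup of products of the $z_j$ of weight zero. The polyhedron of $\sys_u$ with respect to these generators is the slice
$$P_u=\{a\in\QQ^r\mid(u,a)\in P\}.$$
We apply section \ref{sec:models} with $M=0$ and a fan adapted to $\sys_u$. This gives a smooth model $S_u$ of $\KK$, which maps to $Y$ and is proper over $\spec R_0$. It also gives a semi-ample divisor $L_u$ on $S_u$ with snc support. Smooth curves and surfaces are quasi-projective, so $S_u$ is projective over $\spec R_0$.

\begin{lem}\label{lem:slice}
The divisor $L_u$ is big over $\spec R_0$. For every $w=\ord_C$ with a centre on $S_u$ we have
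\begin{equation}\label{eq:legendre}
w(L_u)=\min\big\{\langle u,\nu\rangle-v_{w,\nu}(\sys)\ \big|\ \nu\in N_\QQ,\ v_{w,\nu}\in\Val(X)\big\},
\end{equation}
and the minimum is attained.
\end{lem}
\begin{proof}
Consider the multiplicative group generated by the $s_i/s_{i'}$ and the $z_j$. It generates $k(X)$, so finitely many of its elements of weight zero generate $\KK$. Since $u\in\inn Q$, there is a point $(\beta,\gamma)\in W_u$ with all coordinates positive. For $q$ large and divisible, multiplying $s^{q\beta}z^{q\gamma}\chi^{-qu}$ by any of these finitely many elements keeps all exponents of $s$ and $z$ non-negative. We obtain sections of $qL_u$ whose quotients generate $\KK$. Hence $L_u$ is big.

Write $s_i=f_i\chi^{\wt(s_i)}$ and $z_j=g_j\chi^{\wt(z_j)}$. As $w$ is non-negative on $R_0$,
$$w(L_u)=\max_{(\beta,\gamma)\in W_u}\Big(-\sum\beta_iw(f_i)-\sum\gamma_jw(g_j)\Big).$$
The dual linear program is to minimize $\langle u,\nu\rangle+y/\ell$ subject to $y+v_{w,\nu}(s_i)\geq0$ and $v_{w,\nu}(z_j)\geq0$. This is the right hand side of \eqref{eq:legendre}.
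\end{proof}

\begin{prop}\label{prop:weights}
For all $i\geq 0$ and $u\in M$,
$$H^i(\tX,K_{\tX}+\up L)_u\cong
\begin{cases}
H^i(S_u,K_{S_u}+\up{L_u})&\text{if }u\in\inn Q,\\
0&\text{otherwise.}
\end{cases}$$
\end{prop}
\begin{proof}
By \eqref{eq:canonical} we have $K_{\tX}+\up L=\pi^*(K_Y+E)+(\up L-\partial)$. Over a chart $V$, the last summand is pulled back from the divisor of lemma \ref{lem:toric} for the projection $P_J$ of $P$ to $M_\QQ\times\QQ^J$. By flat base change and the projection formula, $\CO(K_{\tX}+\up L)$ has no higher direct images on $Y$. The part of weight $u$ of its direct image is given on $V$ by
\begin{equation}\label{eq:push}
\sum_{a\in\ZZ^J,\ (u,a)\in\inn P_J}t^a\,\CO_V(K_Y+E)\ \subset\ \KK.
\end{equation}
This is zero if $u\notin\inn Q$. Otherwise the slice at $u$ meets $\inn P_J$, so $(u,a)\in\inn P_J$ if and only if $a\in\inn (P_u)_J$. The same calculation for $S_u\to Y$ then shows that $\CO(K_{S_u}+\up{L_u})$ also has direct image \eqref{eq:push} and no higher direct images. Both sides therefore equal the cohomology of one sheaf on $Y$.
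\end{proof}

\subsection{Adjoint Divisors on Surfaces}
We use the minimal model program (MMP) and the abundance theorem for klt surface pairs \cite{Tan14}. Such surfaces are $\QQ$-factorial, and a birational morphism between them pushes ample divisors forward to ample divisors. A projective surface of Fano type is said to be \emph{of del Pezzo type}. On it one can run the MMP for any divisor, and every surface reached is again of del Pezzo type \cite[section 2.2]{ABL22}. By abundance, its nef divisors are semi-ample. We also need two known vanishing theorems.

\begin{thm}\label{thm:known}
Let $(S,B)$ be a klt surface pair and $G$ a Weil divisor on $S$.
\begin{enumerate}
\item \textup{\cite[Thm. 3.3]{Tan18}} Let $f$ be a projective morphism from $S$ to a quasi-projective variety, with $\dim f(S)\geq1$. If $G-(K_S+B)$ is $f$-nef and $f$-big, then $R^if_*\CO_S(G)=0$ for $i>0$.
\item \textup{\cite[Thm. 1.1]{ABL22}} Let $S$ be of del Pezzo type and the characteristic good. If $G-(K_S+B)$ is nef and big, then $H^i(S,G)=0$ for $i>0$.
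\end{enumerate}
\end{thm}

For $p=0$ both parts are the classical theorem. The second part is the only reason for our restriction on $p$. The next lemma extends it to certain divisors on blow-ups. Comparing cohomology along an MMP, as we do here, follows \cite{CTW17}.

\begin{lem}\label{lem:surface}
Assume that the characteristic is good. Let $S$ be a smooth projective surface, $L'$ a nef and big $\QQ$-divisor with snc support, and $G=K_S+\up{L'}$. Let $g:S\to S'$ be a birational morphism to a surface of del Pezzo type. Suppose that for all $q\geq1$ and all nonzero $f\in H^0(S',q\,g_*G)$,
\begin{equation}\label{eq:surface}
\tfrac1q\ord_C(f)+\ord_C(G)>-1\qquad\text{for every curve }C\subset S.
\end{equation}
Then $H^i(S,G)=0$ for $i>0$.
\end{lem}
\begin{proof}
By theorem \ref{thm:known}(1), $\CO_S(G)$ has no higher direct images under any birational morphism from $S$ to a projective surface.

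First, suppose that $G$ is not pseudo-effective. By Kodaira's lemma and Bertini's theorem, $G\sim_\QQ K_S+B+A$ with $B,A\geq0$, $A$ ample and $(S,B+A)$ klt. The $G$-MMP $h:S\to S_1$ ends with a Mori fibre space. Put $G_1=h_*G$. Since $G\geq h^*G_1$, we have $h_*\CO(G)=\CO(G_1)$, so $G$ and $G_1$ have the same cohomology. Moreover $G_1-(K_{S_1}+h_*B)$ is ample. If the base of the fibre space is a point, then $S_1$ is of del Pezzo type and theorem \ref{thm:known}(2) applies. If the base is a curve, the higher direct images of $\CO(G_1)$ vanish by theorem \ref{thm:known}(1). The direct image vanishes too, since $G_1$ is negative on the fibres.

Suppose instead that $G$ is pseudo-effective. Then so is $g_*G$, and the $g_*G$-MMP $S'\to S_2$ ends with a nef Weil divisor $G_2$ on a surface of del Pezzo type. Let $h:S\to S_2$ be the composition and let $C\subset S$ be a curve. As $G_2$ is semi-ample, some multiple $qG_2$ has a section $f$ with $\ord_C(f)=-q\ord_C(h^*G_2)$. The pullback of $G_2$ to $S'$ is at most $g_*G$, so $f$ is also a section of $q\,g_*G$. Now \eqref{eq:surface} gives $\ord_C(h^*G_2)<\ord_C(G)+1$. Hence $\down{h^*G_2}\leq G$. Since $h_*G=G_2$, it follows that $h_*\CO(G)=\CO(G_2)$. Thus $H^i(S,G)=H^i(S_2,G_2)$. This vanishes by theorem \ref{thm:known}(2), applied with a klt boundary $B$ for which $-(K_{S_2}+B)$ is ample.
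\end{proof}

\section{Vanishing Theorems and Singularities}\label{sec:vanishing}
\subsection{From Pairs to Systems}
An invariant valuation takes the same value on a function as on the set of its homogeneous components. This is what allows us to treat arbitrary boundaries.

\begin{lem}\label{lem:system}
Let $A$ be an ample $\QQ$-Cartier divisor on $X$ in which no non-invariant prime divisor has a positive coefficient. Then there is a birational system $\sys$ with $v(A)=-v(\sys)$ for all $v\in\Val(X)$.
\end{lem}
\begin{proof}
Write $\ell A=H-\divisor(s)$, where $H$ is invariant and very ample. Let $h_i$ be semi-invariant generators of the $R$-module $H^0(X,H)$. All poles of $s$ are invariant, so $s\in\KK[M]$. Let $s_u$ be its nonzero homogeneous components. Then
$$\ell\, v(A)=-\min_iv(h_i)-\min_uv(s_u),$$
and we take for $\sys$ the products $h_is_u$ with denominator $\ell$.
\end{proof}

\begin{lem}\label{lem:open}
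Let $(X,\Delta)$ be $T$-klt and $\Lambda$ an effective $\QQ$-Cartier divisor. Then $(X,\Delta+\varepsilon\Lambda)$ is $T$-klt for small rational $\varepsilon>0$. If $\Delta$ is invariant, then $(X,\Delta)$ is klt.
\end{lem}
\begin{proof}
Any $\QQ$-Cartier divisor has a multiple of the form $H_1-H_2+\divisor(s/s')$, with $H_1,H_2$ invariant and very ample and $s,s'\in\KK[M]$. Its values on $\Val(X)$ are therefore given by the difference of two systems. By proposition \ref{prop:model} there are a toroidal model $\tX$ and divisors $B_1,B_2$ supported on $\partial$ such that
$$v(K_X+\Delta)=v(K_{\tX}+B_1),\qquad v(\Lambda)=v(B_2)\qquad\text{for all }v\in\Val(X).$$
The coefficients of $B_1$ are less than one, and so are those of $B_1+\varepsilon B_2$ for small $\varepsilon$. Since $\partial$ is snc, $(\tX,B_1+\varepsilon B_2)$ is sub-klt. This proves the first claim. If $\Delta$ is invariant, then $K_{\tX}+B_1=\varphi^*(K_X+\Delta)$, which proves the second.
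\end{proof}

\subsection{Vanishing on the Toroidal Model}
\begin{prop}\label{prop:main}
Let $\sys$ be a birational system and $\varphi:\tX\to X$ a toroidal model adapted to it. Put $D=\varphi_*(K_{\tX}+\up L)$. If $c=2$, assume that the characteristic is good, that $X$ is of Fano type over $Z$, and that
\begin{equation}\label{eq:key}
\tfrac1q\,v(s)+\kappa(v)+v(L)>0
\end{equation}
for all $v\in\Val(X)$, all $q\geq1$ and all semi-invariant $s\in H^0(X,qD)$. Then $H^i(\tX,K_{\tX}+\up L)=0$ for $i>0$.
\end{prop}
\begin{proof}
By proposition \ref{prop:weights} we may fix $u\in M\cap\inn Q$ and consider $K_{S_u}+\up{L_u}$. If $c\leq1$, then $S_u$ is affine or a projective curve. In the latter case $\deg\up{L_u}>0$ by lemma \ref{lem:slice}, and we conclude by Serre duality. If $c=2$ and $R_0\neq k$, we apply theorem \ref{thm:known}(1) to $S_u\to\spec R_0$.

There remains the case $c=2$, $R_0=k$, in which $S_u$ is a projective surface. We may replace $S_u$ by any surface $S$ obtained by blowing up points, and $L_u$ by its pullback. This does not change the cohomology, by theorem \ref{thm:known}(1) and because $(S_u,\up{L_u}-L_u)$ is klt. We will verify the hypotheses of lemma \ref{lem:surface} for $G=K_S+\up{L_u}$. Call a valuation $w\neq0$ \emph{visible} if $\ord_F=\mu\, v_{w,\nu}$ for some invariant prime divisor $F\subset X$.

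\medskip\noindent\emph{Step 1. For suitable $S$ there is a birational morphism $g:S\to S'$ to a surface of del Pezzo type, such that every visible valuation is given by a curve on $S'$.}

Let $(X,\Gamma)$ be klt with $-(K_X+\Gamma)$ ample. Lemma \ref{lem:system} gives a birational system $\sys'$ with $v(\sys')=v(K_X+\Gamma)$ on $\Val(X)$. Let $Q'\subset M_\QQ$ be the projection of its polyhedron, and let $\nu\neq0$. If $v_{0,\nu}\notin\Val(X)$, then $\nu$ is unbounded below on $Q'$. Otherwise
$$\min\langle Q',\nu\rangle=v_{0,\nu}(\sys')=-a_\Gamma(v_{0,\nu})<0.$$
Hence $0\in\inn Q'$, and we can form the slice of $\sys'$ at $0$ as in section \ref{sec:slices}. Choose $S$ to dominate the resulting surface, and let $H$ be the pullback of the resulting divisor. It is nef and big. Put $\Theta=-K_S-H$. By \eqref{eq:legendre}, the log discrepancy of $(S,\Theta)$ at any $w\neq0$ is
$$\kappa(w)+w(H)=\min\{a_\Gamma(v_{w,\nu})\mid v_{w,\nu}\in\Val(X)\}.$$
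This is always positive. For visible $w$ it is at most $(1-\ord_F\Gamma)/\mu\leq1$.

After further blow-ups we may assume that $\Theta$ has snc support, and that its components with positive coefficient are disjoint \cite[Prop. 2.36]{KM98}. All exceptional divisors over $S$ then have log discrepancy greater than one. Write $\Theta=\Theta^+-\Theta^-$ with $\Theta^\pm\geq0$ having no common component. We see that every visible valuation is given by a curve on $S$ which is not a component of $\Theta^-$. A function in $\KK$ with poles only along $\Theta^-$ therefore has no poles on $X$, so it lies in $R_0=k$. Thus $\Theta^-$ has Iitaka dimension zero.

Since $H$ is nef and big, we can write $H\sim_\QQ B+A$ with $B,A\geq0$, $A$ ample and $(S,\Theta^++B+A)$ klt. Then
$$K_S+\Theta^++B+A\sim_\QQ\Theta^-.$$
Let $g:S\to S'$ be the MMP of this pair. It contracts only components of $\Theta^-$. By abundance $g_*\Theta^-$ is semi-ample. It is effective of Iitaka dimension zero, so it is zero. Hence $-(K_{S'}+g_*(\Theta^++B))\sim_\QQ g_*A$ is ample, and $S'$ is as required.

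\medskip\noindent\emph{Step 2. If $0\neq f\in H^0(S',q\,g_*G)$, then $f\chi^{qu}\in H^0(X,qD)$.}

Since $D$ is invariant, we need only test an invariant prime divisor $F\subset X$. Write $\ord_F=\mu v$ with $v=v_{w,\nu}$. We claim that
$$w(G)<\kappa(w)+\langle u,\nu\rangle+v(L).$$
For $w\neq0$ this follows from $w(G)=\kappa(w)-1+\up{w(L_u)}$ and \eqref{eq:legendre}. For $w=0$ it says that $\langle u,\nu\rangle>\min\langle Q,\nu\rangle$, which holds as $u\in\inn Q$. Multiplying by $\mu$ and using lemma \ref{lem:valuations}, we get
$$\mu\, w(G)-\ord_F(\chi^u)<\ord_F(\eta)+1+\ord_F(L).$$
The left side is an integer, so it is at most $\ord_F(\eta)+\up{\ord_FL}=\ord_F(D)$. By step 1, $w$ is trivial or a curve on $S'$, so $w(f)\geq-q\,w(G)$. Therefore
$$\ord_F(f\chi^{qu})\geq-q\big(\mu\,w(G)-\ord_F(\chi^u)\big)\geq-q\ord_F(D).$$

\medskip\noindent\emph{Step 3. Condition \eqref{eq:surface} holds.}

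Let $f$ be as in step 2, and let $w=\ord_C$ for any curve $C\subset S$. Choose $\nu$ attaining the minimum in \eqref{eq:legendre}. Applying \eqref{eq:key} to $s=f\chi^{qu}$ and $v=v_{w,\nu}$ gives
$$0<\tfrac1q\,w(f)+\kappa(w)+w(L_u)\leq\tfrac1q\,w(f)+w(G)+1.$$
This is \eqref{eq:surface}, and lemma \ref{lem:surface} completes the proof.
\end{proof}

In complexity one no condition on the singularities was used. We thus obtain the theorems of Nadel and Grauert--Riemenschneider.

\begin{cor}
Let $c\leq1$ and let $A$ be an invariant ample $\QQ$-Cartier divisor on $X$. There is a resolution $\varphi:\tX\to X$, with $\varphi^*A$ having snc support, such that for $i>0$
$$R^i\varphi_*\CO(K_{\tX}+\up{\varphi^*A})=0\quad\text{and}\quad H^i\big(X,\varphi_*\CO(K_{\tX}+\up{\varphi^*A})\big)=0.$$
If $A$ is Cartier, this gives $R^i\varphi_*\omega_{\tX}=0$ for $i>0$.
\end{cor}
\begin{proof}
The system of lemma \ref{lem:system} has $L=\varphi^*A$. Apply proposition \ref{prop:main} to the affine sets $U$ of proposition \ref{prop:model} and to $X$, and use the Leray spectral sequence. The last claim follows from the projection formula.
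\end{proof}

\subsection{Kawamata--Viehweg Vanishing}
\begin{proof}[Proof of theorem \ref{thm:kv}]
By Stein factorization we may assume that $\alpha_*\CO_X=\CO_Z$. Then $Z$ is normal, and by Blanchard's lemma \cite[Thm. 7.2.1]{Bri17} it carries a $T$-action making $\alpha$ equivariant. It is covered by invariant affine open sets \cite{Sum74}, so we may assume that we are in the setting of section \ref{sec:models}. We may also assume that $D$ is invariant.

Put $A=D-(K_X+\Delta)$. By Kodaira's lemma there is an effective $\QQ$-Cartier divisor $\Lambda$ such that $A-\varepsilon\Lambda$ is ample for all small $\varepsilon>0$. By lemma \ref{lem:open} we may replace $\Delta$ by $\Delta+\varepsilon\Lambda$, so that $A$ is ample and $(X,\Delta)$ is $T$-klt. Take $\sys$ from lemma \ref{lem:system} and $\tX$ from proposition \ref{prop:model}. Then $v(L)=v(A)$, that is,
\begin{equation}\label{eq:discrepancy}
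\kappa(v)+v(L)=v(D)+a_\Delta(v)\qquad\text{for all }v\in\Val(X).
\end{equation}
Let $F\subset\tX$ be an invariant prime divisor, with log discrepancy $a>0$. By \eqref{eq:discrepancy} its coefficient in $K_{\tX}+\up L$ is $\up{\ord_F(\varphi^*D)+a-1}$. This is at least $\down{\ord_F(\varphi^*D)}$. If $F$ is not exceptional, then $a\leq1$ and the coefficient equals $\ord_F(D)$. Non-invariant prime divisors occur in neither $\varphi^*D$ nor $K_{\tX}+\up L$. Hence
\begin{equation}\label{eq:sandwich}
\down{\varphi^*D}\leq K_{\tX}+\up L\qquad\text{and}\qquad\varphi_*(K_{\tX}+\up L)=D,
\end{equation}
and consequently $\varphi_*\CO(K_{\tX}+\up L)=\CO_X(D)$.

Now let $U$ be either $X$ or one of the affine sets of proposition \ref{prop:model}. A section $s\in H^0(U,qD)$ satisfies $v(s)\geq-q\,v(D)$ for $v\in\Val(U)$. So \eqref{eq:key} holds on $U$, by \eqref{eq:discrepancy}. An affine $U$ is of Fano type over itself, because it carries the original klt boundary. Proposition \ref{prop:main} therefore applies to each such $U$. For the affine sets it gives
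\begin{equation}\label{eq:local}
R\varphi_*\CO(K_{\tX}+\up L)=\CO_X(D).
\end{equation}
For $U=X$ it then gives $H^i(X,D)=H^i(\tX,K_{\tX}+\up L)=0$ for $i>0$.
\end{proof}

\begin{cor}\label{cor:kodaira}
Let $X$ be a smooth projective $T$-variety of complexity one and $A$ a nef and big Cartier divisor. Then in any characteristic $H^i(X,K_X+A)=0$ for $i>0$, and $H^i(X,-A)=0$ for $i<\dim X$.
\end{cor}

\begin{rem}
Cohomology commutes with extension of the ground field. Corollary \ref{cor:kodaira} therefore holds over finite fields, for split and non-split tori alike. This verifies the hypothesis made in \cite[sections 3.4 and 4.3]{IS08}.
\end{rem}

\subsection{Rational Singularities}
We say that $X$ has \emph{rational singularities} if it is Cohen--Macaulay and locally has a resolution $\varphi:\tX\to X$ with $R\varphi_*\CO_{\tX}=\CO_X$ and $R\varphi_*\omega_{\tX}=\omega_X$. The duality argument below is that of \cite[Cor. 5.25]{KM98} and \cite{Kov00}. It requires a second application of proposition \ref{prop:main}, to a divisor which need not be $\QQ$-Cartier.

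\begin{proof}[Proof of theorem \ref{thm:rational}]
By \cite{Sum74} we may assume that $X=Z$ is affine, so that every $\QQ$-Cartier divisor is ample. We may also assume that $D$ is invariant. Apply lemma \ref{lem:system} to $D-(K_X+\Delta)$ and to $-D$, and choose $\tX$ adapted to both systems. Let $L$ be the divisor of the first system. It satisfies \eqref{eq:sandwich} and \eqref{eq:local}. Hence the composition
\begin{equation}\label{eq:split}
\CO_X(D)\to R\varphi_*\CO(\down{\varphi^*D})\to R\varphi_*\CO(K_{\tX}+\up L)=\CO_X(D)
\end{equation}
is the identity.

The divisor of the second system is $-\varphi^*D$. Its adjoint divisor $K_{\tX}-\down{\varphi^*D}$ pushes forward to $K_X-D$. If $s$ is a section of $q(K_X-D)$, then $\divisor(s)+q(K_X+\Delta-D)$ is effective and $\QQ$-Cartier. So for all $v\in\Val(X)$
$$\tfrac1q\,v(s)+\kappa(v)-v(D)\geq\kappa(v)-v(K_X+\Delta)>0,$$
which is \eqref{eq:key}. By proposition \ref{prop:main}, the sheaf $\mathcal G=\CO(K_{\tX}-\down{\varphi^*D})$ has no higher direct images.

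Let $n=\dim X$. By Grothendieck duality, the dual of the middle term of \eqref{eq:split} is $\varphi_*\mathcal G[n]$. The dual of $\CO_X(D)$ is a direct summand of this. It is thus concentrated in one degree, which means that $\CO_X(D)$ is Cohen--Macaulay. The sheaf $\varphi_*\mathcal G$ is torsion-free of rank one, so it equals this summand. Dualizing again, we get $R\varphi_*\CO(\down{\varphi^*D})=\CO_X(D)$. For $D=0$ these equalities read $R\varphi_*\omega_{\tX}=\omega_X$ and $R\varphi_*\CO_{\tX}=\CO_X$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Divisorial Polytopes}
We use the notation of \cite{IS08}. Let $X$ be the smooth projective $T$-variety of a fansy divisor on a curve $Y$. Let $D_h$ be a big semi-ample divisor on $X$, given by a support function $h=\sum_y h_y\,y$ with linear part $h_0$, and let $h^*$ be the associated divisorial polytope, with domain $\Box_h$.

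Semi-invariant sections of a large multiple of $D_h$ form a birational system with $L=\varphi^*D_h$. We have $v_{\ord_y,\nu}(D_h)=-h_y(\nu)$ and $v_{0,\nu}(D_h)=-h_0(\nu)$. Thus $Q=\Box_h$ and $S_u=Y$, and \eqref{eq:legendre} says that $L_u=h^*(u)$. Proposition \ref{prop:weights} gives
$$H^0(X,K_X+D_h)=\bigoplus_{u\in M\cap\inn\Box_h}H^0\big(Y,K_Y+\up{h^*(u)}\big)\chi^u.$$
By corollary \ref{cor:kodaira} and the Riemann--Roch theorem on $Y$,
$$\chi(X,K_X+D_h)=h^0(X,K_X+D_h)=\sum_{u\in M\cap\inn\Box_h}\big(\deg\up{h^*(u)}+g(Y)-1\big).$$
This is the exact dimension of the evaluation code of $K_X+D_h$ whenever evaluation is injective.

\begin{exmp}
The surface used as running example in \cite{IS08} has $\Box_h=[0,4]$. For $u=1,2,3$ the degree of $\up{h^*(u)}$ is $2,3,3$, so $h^0(K_X+D_h)=5+3g(Y)$. By adjunction, a curve in $|D_h|$ has arithmetic genus $5+4g(Y)$, in agreement with the value found there.
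\end{exmp}

\subsection{Cox Rings of Log del Pezzo Surfaces}\label{sec:cox}
Let $(S,\Gamma)$ be a projective klt surface pair with $-(K_S+\Gamma)$ ample. Let $M$ be a finitely generated group of Weil divisors on $S$ such that $u_0\sim_\QQ-(K_S+\Gamma)$ for some $u_0\in M_\QQ$. Since $S$ is a Mori dream space, the ring
$$R=\bigoplus_{u\in M}H^0(S,u)\,\chi^u$$
is finitely generated. Its spectrum $X$ is a $T$-variety of complexity two with $\KK=k(S)$.

\begin{prop}\label{prop:cox}
There is a klt pair $(X,\Gamma_X)$, with $\Gamma_X=0$ if $\Gamma=0$. In good characteristic, $R$ is therefore Cohen--Macaulay and has rational singularities.
\end{prop}
\begin{proof}
Write $q(K_S+\Gamma+u_0)=\divisor(f)$ with $qu_0\in M$, and define the invariant divisor $\Gamma_X=\frac1q\divisor(f\chi^{-qu_0})-K_X$. For $v=v_{w,\nu}\in\Val(X)$ we get
$$a_{\Gamma_X}(v)=\big(\kappa(w)-w(K_S+\Gamma)\big)+\big(\langle u_0,\nu\rangle-w(u_0)\big).$$
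The second term is non-negative, because $v\geq0$ on $R$ and a multiple of $u_0$ is globally generated. For $w\neq0$ the first term is a log discrepancy of $(S,\Gamma)$, so it is positive. For $w=0$ the second term is positive, since the ample divisor $u_0$ lies in the interior of the weight cone of $R$.

The ring $R$ is cut out of $\KK[M]$ by the valuations $v_{\ord_C,\nu_C}$, where $C\subset S$ is a curve and $\langle u,\nu_C\rangle=\ord_C(u)$. Every invariant prime divisor of $X$ is therefore given by one of these. For them the second term vanishes, so the coefficient in $\Gamma_X$ is $\ord_C(\Gamma)\geq0$. By lemma \ref{lem:open} the pair is klt, and theorem \ref{thm:rational} applies.
\end{proof}

If the class group of $S$ is free, we can let $M$ map isomorphically onto it. Then $R$ is the Cox ring of $S$.

\subsection{Counterexamples in Complexity Two}
Let $p\in\{2,3,5\}$. By \cite{CT19}, \cite{Ber21} and \cite{ABL22} respectively, there is a klt del Pezzo surface $S$ of Picard rank one with an ample Weil divisor $A$ such that $H^1(S,jA)\neq0$ for some $j\in\ZZ$. As in these papers, one obtains a klt threefold which is not Cohen--Macaulay. Indeed, take $M=\ZZ A$ and $\Gamma=0$ in section \ref{sec:cox}. The cone $X$ is klt, and its second local cohomology at the vertex is $\bigoplus_jH^1(S,jA)\neq0$. The products $X\times\mathbb{G}_m^{n-3}$ have complexity two. Thus theorem \ref{thm:rational} fails for these $p$ in every dimension $n\geq3$.

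Similarly, let $D=jA$ if $j\geq0$ and $D=K_S-jA$ otherwise. Then $D-K_S$ is ample, and $H^1(S,D)\neq0$, in the second case by Serre duality. Pull $D$ back to the klt Fano variety $S\times(\PP^1)^{n-2}$. By the K\"unneth formula, theorem \ref{thm:kv} fails on it.

Finally, let $p$ be any prime. By \cite{Ray78} there is a smooth projective surface $S$ with an ample divisor $A$ such that $H^1(S,K_S+A)\neq0$. The variety $S\times(\PP^1)^{n-2}$ is smooth of complexity two, and the ample line bundle $\CO(A)\boxtimes\CO(2,\ldots,2)$ violates Kodaira vanishing. So corollary \ref{cor:kodaira} does not extend to any higher complexity, in any positive characteristic.

\end{document}
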